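\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcounter{claim}
\renewcommand{\theclaim}{(\arabic{claim})}
\newenvironment{claim}{\par\medskip\noindent\refstepcounter{claim}\theclaim\ \itshape}{\par\smallskip}
\newenvironment{proof2}{\noindent{\it Proof.} }{\hfill$\diamond$\par\medskip}
\newcommand{\Rec}{\textsc{Recolouring}}
\newcommand{\Col}{\operatorname{Col}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\val}{\operatorname{val}}

\title{\bf For every large $k$, recolouring $H$-free graphs is polynomial or PSPACE-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The problem $k$-\Rec{} asks whether one $k$-colouring of a graph can be turned into another by changing one vertex at a time, keeping the colouring proper throughout. A graph is $H$-free if it does not contain $H$ as an induced subgraph. We determine the complexity of $k$-\Rec{} on $H$-free graphs for every graph $H$ and every fixed $k$ above an absolute constant. The problem can be solved in polynomial time if $H$ is an induced subgraph of $P_5$, $P_4+sP_1$ or $P_3+sP_2$ for some $s$, and it is PSPACE-complete otherwise. The algorithms work for every fixed $k$. In particular, recolouring is PSPACE-complete on $2P_3$-free graphs and on $(P_5+P_1)$-free graphs, although $k$-colouring is polynomial on both classes.

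{\bf Keywords.} Graph colouring; Reconfiguration; Hereditary graph classes; Complexity dichotomy; PSPACE-completeness
\end{abstract}

\section{Introduction}

Graphs are finite and simple, and colourings are proper. The \emph{recolouring graph} $\mathcal R_k(G)$ has the $k$-colourings of $G$ as its vertices, and two colourings are adjacent if they differ on exactly one vertex. We write $\alpha\sim\beta$ if $\alpha$ and $\beta$ lie in the same component. For fixed $k$, the problem $k$-\Rec{} takes a graph $G$ and two $k$-colourings $\alpha,\beta$, and asks whether $\alpha\sim\beta$. It is polynomial for $k\le3$~\cite{CHJ11} and PSPACE-complete for $k\ge4$~\cite{BC09}; see~\cite{H13} for a survey.

A graph is \emph{$H$-free} if none of its induced subgraphs is isomorphic to $H$. We write $P_n$ and $K_n$ for the $n$-vertex path and complete graph, $G+H$ for a disjoint union, and $sH$ for the union of $s$ disjoint copies of $H$. Classifying colouring problems on $H$-free graphs is a long-running programme~\cite{GJPS17}. For $k$-colouring with $k\ge6$ it is now complete. The problem is polynomial if $H$ is an induced subgraph of $P_5+sP_1$~\cite{HKLSS10,CGKP15} or of $sP_3$~\cite{CHS24}, and it is NP-complete otherwise. The last two hard cases are due to Huang~\cite{H16} and Rz\k{a}\.zewski~\cite{R26}.

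Much less has been known about recolouring. It remains PSPACE-complete on bipartite graphs~\cite{BC09}, line graphs~\cite{OSIZ18} and, for large $k$, chordal graphs~\cite{HIZ19}. This leaves the case where $H$ is a disjoint union of paths. Hatanaka, Ito and Zhou gave polynomial-time algorithms for split graphs~\cite{HIZ19} and for graphs of bounded modular-width~\cite{HIZ18}, which include the $P_4$-free graphs. Belavadi, Cameron and Merkel~\cite{BCM22} showed that $\mathcal R_k(G)$ is connected for all $H$-free $G$ and all $k>\chi(G)$ exactly when $H$ is an induced subgraph of $P_4$ or $P_3+P_1$. Already for $2P_2$-free graphs there are colourings with many surplus colours in which no vertex can move~\cite{FM22}.

We give the classification for all $H$ and all $k\ge k_0$, where $k_0$ is an absolute constant (Theorem~\ref{thm:main}). The problem is polynomial if $H$ is an induced subgraph of
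\[
P_5,\qquad P_4+sP_1\qquad\text{or}\qquad P_3+sP_2
\]
for some $s$, and PSPACE-complete otherwise. The boundary differs from the one for colouring: $2P_3$ and $P_5+P_1$ are on the hard side. We have not tried to make $k_0$ small, and we do not classify the remaining cases with $4\le k<k_0$. For connected $H$ the answer is simple.

\begin{corollary}
Let $H$ be connected and $k\ge k_0$. Unless $\mathrm P=\mathrm{PSPACE}$, the problem $k$-\Rec{} is polynomial on $H$-free graphs if and only if $H$ is a path on at most five vertices.
\end{corollary}
\begin{proof}
These paths are the connected induced subgraphs of $P_5$, $P_4+sP_1$ and $P_3+sP_2$. Apply Theorem~\ref{thm:main}.
\end{proof}

Section~\ref{sec:pre} collects notation, known results and two structural lemmas. Section~\ref{sec:algo} contains the three algorithms. In Section~\ref{sec:proofs} we give the reductions and deduce the main theorem.

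\section{Preliminaries}\label{sec:pre}

Let $[k]=\{1,\ldots,k\}$. We often identify a vertex set with the subgraph it induces. Two disjoint sets are \emph{complete} (\emph{anticomplete}) to each other if all (no) edges between them are present. A vertex outside $X$ is \emph{mixed} on $X$ if it is neither complete nor anticomplete to $X$. A vertex mixed on a connected set is mixed on an edge of that set. A set is \emph{homogeneous} if no vertex is mixed on it. A graph is \emph{prime} if each homogeneous set is either the whole vertex set or has at most one vertex. A \emph{renaming} of a colouring is a colouring with the same partition into colour classes.

\begin{lemma}[\cite{BB18}]\label{lem:rename}
If a $k$-colouring $\varphi$ uses fewer than $k$ colours, then $\varphi\sim\psi$ for every renaming $\psi$ of $\varphi$ with colours in $[k]$.
\end{lemma}

\begin{lemma}[\cite{BB18}]\label{lem:cograph}
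If $G$ is $P_4$-free and $k>\chi(G)$, then $\mathcal R_k(G)$ is connected.
\end{lemma}

\begin{lemma}[\cite{BY89,TIAS77}]\label{lem:mis}
For fixed $r$, the maximal stable sets of an $rP_2$-free graph can be listed in polynomial time.
\end{lemma}

\begin{lemma}[{\cite[Lemma 8]{GLMN25}}]\label{lem:amiable}
For fixed $r$, given an $rP_3$-free graph, one can compute in polynomial time a family of $P_3$-free vertex sets such that every stable set lies in a member of the family.
\end{lemma}

\begin{lemma}[{\cite[Section 3]{R26}}]\label{lem:extract}
For all $k,s\ge1$ and $p>s$ there is $h$ with the following property. Every $(P_4+sP_1)$-free, $K_{k+1}$-free graph with a stable set of size $h$ has a stable set $S$ of size $p$ such that each vertex outside $S$ has at most $s$ neighbours or at most $s$ nonneighbours in $S$.
\end{lemma}

\begin{theorem}\label{thm:known}
The problem $k$-\Rec{} is PSPACE-complete on bipartite graphs for all $k\ge4$~\cite{BC09}, on line graphs for all $k\ge5$~\cite{OSIZ18}, and on chordal graphs for some fixed $k$~\cite{HIZ19}.
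\end{theorem}

We now prove one lemma for the algorithms and one for the reductions.

\begin{lemma}\label{lem:prime}
For every $k$ there is $r$ such that every prime $P_5$-free, $K_{k+1}$-free graph is $rP_2$-free.
\end{lemma}
\begin{proof}
For $t\ge2$, let $r_t$ be the largest number of pairwise anticomplete connected sets that each contain a $K_t$. As $r_{k+1}=0$, it suffices to bound $r_t$ in terms of $k$ and $r_{t+1}$. Suppose $r_t\ge2$, and take such sets $B_1,\ldots,B_{r_t}$ with maximal union. Some vertex $x_i$ is mixed on $B_i$, and $x_i$ lies outside the union. Choose an edge $a_ib_i$ of $B_i$ with $x_i$ adjacent to $a_i$ but not to $b_i$. A vertex mixed on two of the sets would give a $P_5$, so the $x_i$ are distinct. By maximality $x_i$ has a neighbour in another set $B_{f(i)}$, and hence is complete to it.

Suppose that nonadjacent vertices $x_i,x_j$ are both complete to $B_l$, and let $c\in B_l$. Then $x_j$ is complete to $B_i$, since otherwise $b_ia_ix_icx_j$ is an induced $P_5$. Likewise $x_i$ is complete to $B_j$. But now $b_ix_jcx_ib_j$ is an induced $P_5$, a contradiction.

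Let $\{x_i:i\in I\}$ be stable. The graph with edges $if(i)$ is $3$-colourable, so some $I'\subseteq I$ has $|I'|\ge|I|/3$ and $f(I')\cap I'=\emptyset$. By the previous paragraph, the sets $B_{f(i)}\cup\{x_i\}$ with $i\in I'$ are disjoint and pairwise anticomplete. Each is connected and contains a $K_{t+1}$. Thus $|I|\le3r_{t+1}$, and Ramsey's theorem bounds $r_t$.
\end{proof}

A \emph{layout} of a graph is a partition of its vertices into \emph{parts}, together with a nonempty list of colours for each part, subject to two conditions. Here the list of a vertex is the list of its part.
\begin{itemize}[nosep]
\item Two vertices with disjoint lists are adjacent.
\item The \emph{incidence graph}, which joins each part to the colours in its list, has no cycle of length less than $10$.
\end{itemize}
In particular, two parts share at most one colour. An edge is \emph{outer} if its ends lie in different parts.

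\begin{lemma}\label{lem:layout}
If two outer edges of a graph with a layout form an induced $2P_2$, then the lists of their four ends have a common colour.
\end{lemma}
\begin{proof}
Let the edges join parts $A\ne B$ and parts $A'\ne B'$. Each of $A,B$ shares a colour with each of $A',B'$. This gives a closed walk of length $8$ in the incidence graph, whose edges must form a tree. In this tree, $A'$ and $B'$ are within distance $2$ of both $A$ and $B$. If $A$ and $B$ were at distance $4$, then $A'$ and $B'$ would both be their midpoint. So their midpoint is a colour $c$. The path from $A'$ to one of $A,B$ passes through $c$, so $A'$ is adjacent to $c$. The same holds for $B'$.
\end{proof}

\section{Recolouring algorithms}\label{sec:algo}

In this section $k$ and $s\ge1$ are constants. The input graph has $n$ vertices. It is $K_{k+1}$-free, as it comes with a $k$-colouring.

The first algorithm treats a homogeneous set as a clique whose size can drop when the set is offered more colours. Modular decomposition was used for recolouring in~\cite{HIZ18,BCS24}; here the prime quotients have unbounded size, and we control them by Lemma~\ref{lem:prime}.

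\begin{theorem}\label{thm:P5}
The problem $k$-\Rec{} is polynomial on $P_5$-free graphs.
\end{theorem}
\begin{proof}
For $\ell\le k$ and $\ell$-colourings $\alpha,\beta$ of $G$, we solve two tasks in $\mathcal R_\ell(G)$:
\begin{enumerate}[(A),nosep]
\item find a colouring with the fewest colours in the component of $\alpha$;
\item decide whether $\alpha\sim\beta$.
\end{enumerate}
Both are trivial if $n=1$. Otherwise, modular decomposition~\cite{G67} partitions $V(G)$ into homogeneous sets $M_1,\ldots,M_m$, $m\ge2$, whose quotient $Q$ is edgeless, complete or prime. If $G$ is disconnected, the $M_i$ are its components. If $G$ is connected, then $\omega(M_i)<\omega(G)$. So a recursion on the $M_i$ has depth at most $2k$, and we may make polynomially many recursive calls.

A \emph{frame} is a tuple $\sigma=(A_1,\ldots,A_\ell)$ in which each $A_c$ is empty or a maximal stable set of $Q$. By Lemmas~\ref{lem:mis} and~\ref{lem:prime}, the frames can be listed in polynomial time. Put $\sigma(i)=\{c:i\in A_c\}$. A colouring $\varphi$ \emph{fits} $\sigma$ if $\varphi(M_i)\subseteq\sigma(i)$ for all $i$. Each $M_i$ can then be recoloured within $\sigma(i)$ independently of the others. Every colouring fits a frame in which its unused colours have empty sets, and any two adjacent colourings fit a common frame.

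Given $\varphi$, let $n_i=|\varphi(M_i)|$. Join two frames $\sigma,\sigma'$ if $|\sigma(i)\cap\sigma'(i)|\ge n_i$ for all $i$. The frames that $\varphi$ fits lie in one component $\Sigma(\varphi)$ of this graph. Let $\ell_i$ be the maximum of $|\sigma(i)|$ over $\sigma\in\Sigma(\varphi)$. If $\ell_i=n_i$, then $\sigma(i)$ is the same for all these frames.

\begin{claim}\label{c:walk}
Take a walk in $\Sigma(\varphi)$ from a frame that $\varphi$ fits to a frame $\sigma$. We can recolour $\varphi$ to a colouring that fits $\sigma$ and is a renaming of $\varphi$ on each $M_i$. The moves in $M_i$ depend only on the walk and on $\varphi|_{M_i}$, and there are none if $\ell_i=n_i$.
\end{claim}
\begin{proof2}
Consider a step from $\sigma'$ to $\sigma''$. If $|\sigma'(i)|=n_i$, then $\sigma'(i)\subseteq\sigma''(i)$ and we leave $M_i$ alone. Otherwise Lemma~\ref{lem:rename} moves its classes into $\sigma'(i)\cap\sigma''(i)$.
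\end{proof2}

Two colourings of $M_i$ are \emph{$j$-similar} if they have renamings in the same component of $\mathcal R_j(M_i)$. This is an equivalence relation on colourings with at most $j$ colours, because permutations of $[j]$ are automorphisms of $\mathcal R_j(M_i)$. Call $\varphi$ \emph{settled} if, for every $i$, no colouring $\ell_i$-similar to $\varphi|_{M_i}$ uses fewer than $n_i$ colours.

Task (A) on the $M_i$ tests whether $\varphi$ is settled. If the test fails at $i$, we use \ref{c:walk} to reach a frame with $|\sigma(i)|=\ell_i$ and there reduce the number of colours on $M_i$. This lowers $\sum n_i$. So we may assume that $\alpha$ and $\beta$ are settled.

\begin{claim}\label{c:settled}
Let $\varphi$ be settled and $\psi\sim\varphi$. Then every frame that $\psi$ fits is in $\Sigma(\varphi)$, and $\psi|_{M_i}$ is $\ell_i$-similar to $\varphi|_{M_i}$ for all $i$.
\end{claim}
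\begin{proof2}
Suppose this holds for $\psi$, and let $\psi'$ be adjacent to $\psi$. Both fit some $\sigma\in\Sigma(\varphi)$. As $|\sigma(i)|\le\ell_i$, they are $\ell_i$-similar on $M_i$. Hence $|\psi'(M_i)|\ge n_i$ for all $i$, and every frame that $\psi'$ fits is equal or adjacent to $\sigma$.
\end{proof2}

By \ref{c:walk} and \ref{c:settled}, task (A) is solved by moving to a frame of $\Sigma(\alpha)$ with the fewest nonempty sets. The next claim solves task (B).

\begin{claim}
We have $\alpha\sim\beta$ if and only if $\alpha$ and $\beta$ have the same numbers $n_i$, $\Sigma(\alpha)=\Sigma(\beta)$, and the following holds for each $i$. If $\ell_i>n_i$, then they are $\ell_i$-similar on $M_i$. If $\ell_i=n_i$, then $\alpha|_{M_i}$ can be recoloured to $\beta|_{M_i}$ using only the colours in $\alpha(M_i)$.
\end{claim}
\begin{proof2}
Necessity follows from \ref{c:settled}, applied to both $\alpha$ and $\beta$. For sufficiency, use \ref{c:walk} to move $\alpha$ to a frame $\sigma_0$ that $\beta$ fits. We then correct the sets $M_i$ one at a time. If $\ell_i=n_i$, this can be done within $\sigma_0$.

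Suppose $\ell_i>n_i$. Let $\psi$ be the current colouring, and let $\psi'$ agree with $\beta$ on $M_i$ and with $\psi$ elsewhere. Move both along the same walk to a frame with $|\sigma(i)|=\ell_i$. The results differ only on $M_i$, where they are $\ell_i$-similar and leave a colour of $\sigma(i)$ unused. By Lemma~\ref{lem:rename} they are connected, so $\psi\sim\psi'$.
\end{proof2}

By Lemma~\ref{lem:rename}, the condition for each $i$ is one instance of task (B) on $M_i$.
\end{proof}

The second algorithm starts from the decomposition that Rz\k{a}\.zewski~\cite{R26} used to find irrelevant components for list colouring. For recolouring, a deleted component must also follow the moves made elsewhere and end in the right colouring.

\begin{theorem}\label{thm:P4}
The problem $k$-\Rec{} is polynomial on $(P_4+sP_1)$-free graphs.
\end{theorem}
\begin{proof}
Assume $\alpha\ne\beta$. Let $t=k(2s+1)$ and $p=s(3t+3)$, and take $h$ from Lemma~\ref{lem:extract}. If $n\le kh$, use exhaustive search. Otherwise a colour class of $\alpha$ has at least $h$ vertices, so we can find a set $S$ as in the lemma. Let $W$ be the set of vertices with at most $s$ neighbours in $S$, let $D=V(G)\setminus W$, and let $\mathcal C$ be the family of components of $W$ that meet $S$. The following claim is essentially from~\cite{R26}.

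\begin{claim}\label{c:pool}
The set $W$ is $P_4$-free, $|\mathcal C|\ge3t+3$, and every $x\in D$ is complete to all but at most $2s+1$ members of $\mathcal C$.
\end{claim}
\begin{proof2}
Each vertex of $W$ is equal or adjacent to at most $s$ vertices of $S$. Since $p\ge5s$, a $P_4$ in $W$ would extend to a $P_4+sP_1$. A connected $P_4$-free graph on at least two vertices splits into two sets complete to each other. So if a component of $W$ contains two or more vertices of $S$, these have a common neighbour in $W$. Thus each component contains at most $s$ vertices of $S$.

A vertex $x\in D$ is anticomplete to at most $s$ members of $\mathcal C$. Suppose it is mixed on $s+2$ members. Take an edge on which $x$ is mixed from the first, a neighbour of $x$ from the second, and a nonneighbour from each of the others. With $x$, these induce a $P_4+sP_1$.
\end{proof2}

For a colouring $\varphi$, let $K(\varphi)$ be the set of colours not used on $D$. A member of $\mathcal C$ is \emph{plain} under $\varphi$ if it uses only colours in $K(\varphi)$. Choosing one vertex of $D$ for each colour used on $D$, we see from \ref{c:pool} that at most $t$ members are not plain.

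Reserve $t+1$ members of $\mathcal C$ with the largest chromatic numbers. At least two unreserved members are plain under both $\alpha$ and $\beta$. Let $Z$ be one of them that does not contain all the vertices where $\alpha$ and $\beta$ differ. All neighbours of $Z$ lie in $D$.

\begin{claim}\label{c:room}
If $\varphi,\varphi'$ are equal or adjacent colourings of $G-Z$, then $|K(\varphi)\cap K(\varphi')|\ge\chi(Z)$.
\end{claim}
\begin{proof2}
For each colour outside the intersection, choose a vertex of $D$ that has this colour in $\varphi$ or $\varphi'$. Some reserved member is complete to all chosen vertices. As $\varphi$ and $\varphi'$ agree on $D$ or on this member, the member avoids all these colours under $\varphi$.
\end{proof2}

If $K(\alpha)=K(\beta)$, let $\gamma$ agree with $\alpha$ on $Z$ and with $\beta$ elsewhere.

\begin{claim}\label{c:split}
We have $\alpha\sim\beta$ if and only if their restrictions to $G-Z$ are connected, and either $K(\alpha)\ne K(\beta)$ or $\gamma\sim\beta$.
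\end{claim}
\begin{proof2}
The first condition is necessary, so assume that a walk $P$ in $\mathcal R_k(G-Z)$ joins the restrictions. Any walk in $\mathcal R_k(G-Z)$ can be lifted to $G$ so that $Z$ stays plain, starting from any plain extension. Indeed, consider a step from $\varphi$ to $\varphi'$ with $K(\varphi)\not\subseteq K(\varphi')$. By \ref{c:room} we have $|K(\varphi)|>\chi(Z)$, and by Lemma~\ref{lem:cograph} we can first recolour $Z$ into $K(\varphi)\cap K(\varphi')$.

Suppose some $\varphi$ on $P$ has $|K(\varphi)|>\chi(Z)$. The plain extensions of $\varphi$ are connected by Lemma~\ref{lem:cograph}. Lifting parts of $P$ joins each of $\alpha$, $\beta$ and $\gamma$ (if defined) to one of them, so both sides of the claim hold. Otherwise $K$ is constant along $P$ by \ref{c:room}. Then $P$ lifts with $Z$ unchanged, so $\alpha\sim\gamma$, and the claim follows.
\end{proof2}

We recurse on the one or two instances in \ref{c:split}, omitting the second if $\gamma=\beta$. Let $d$ be the number of vertices on which the two given colourings differ. The subinstances have disjoint nonempty sets of differences, and each has a smaller value of $n+d$. So the recursion tree has at most $d$ leaves and depth at most $2n$.
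\end{proof}

The third algorithm views colourings as matchings, as was done for $sP_3$-free graphs in~\cite{CHS24,GLMN25}. A recolouring sequence passes through many different matching problems. We show that its effect is determined by a short summary.

\begin{theorem}\label{thm:P3}
The problem $k$-\Rec{} is polynomial on $(P_3+sP_2)$-free graphs.
\end{theorem}
\begin{proof}
The graph $G$ is $(s+1)P_3$-free. Take the family from Lemma~\ref{lem:amiable}, extend each member to a maximal $P_3$-free set, and call the result $\mathcal A$. Let $A\in\mathcal A$ and $v\notin A$. Then $v$ lies in an induced $P_3$ with two vertices of $A$. Hence at most $s+1$ components of $A\setminus N(v)$ contain an edge, and $A\setminus N(v)$ has at most $k^{s+1}$ maximal stable sets. The \emph{containers} are these stable sets (for all $A$ and $v$), the members of $\mathcal A$, and the $k$ colour classes of $\alpha$.

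In this proof, a \emph{frame} is a tuple $\sigma=(A_1,\ldots,A_k)$ of containers. Let $\Col(\sigma)$ be the set of colourings $\varphi$ with $\varphi^{-1}(c)\subseteq A_c$ for all $c$. Colour $c$ is \emph{pinned} in $\sigma$ if $A_c$ is stable. Two frames are adjacent if they differ in exactly one coordinate, and there one container is a stable subset of the other.

Let $W=\sigma_0\cdots\sigma_t$ be a walk of frames. A \emph{run} along $W$ is a concatenation of walks in $\mathcal R_k(G)$, possibly of length zero, where the $i$th walk lies in $\Col(\sigma_i)$. Let $\End(W)$ be the set of last colourings of runs. Call $W$ \emph{feasible} if $\End(W)\ne\emptyset$. Let $\sigma_\alpha$ be the frame formed by the classes of $\alpha$, so that $\Col(\sigma_\alpha)=\{\alpha\}$.

\begin{claim}\label{c:runs}
We have $\alpha\sim\beta$ if and only if $\beta\in\End(W)$ for some walk $W$ starting at $\sigma_\alpha$.
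\end{claim}
\begin{proof2}
Sufficiency is clear. For necessity, first enlarge each class of $\alpha$ to a member of $\mathcal A$, and then follow a recolouring sequence. Suppose $v\notin A_c$ is about to take colour $c$. The current class of $c$ lies in a maximal stable set $S$ of $A_c\setminus N(v)$, and $S\cup\{v\}$ lies in some $A'\in\mathcal A$. Replace $A_c$ by $S$ and then by $A'$.
\end{proof2}

A \emph{slot} of $\sigma$ is a pair $(c,C)$ with $C$ a component of $A_c$; it is available to the vertices of $C$. The components are cliques. So $\Col(\sigma)$ corresponds to the assignments of distinct available slots to all vertices, and a recolouring step moves a vertex to a free slot.

Suppose $\Col(\sigma)\ne\emptyset$. Call $X\subseteq V(G)$ \emph{tight} if exactly $|X|$ slots are available to its vertices. By Hall's condition and submodularity, a union of tight sets is tight. Let $R(\sigma)$ be the largest tight set; it can be computed by matching. In every member of $\Col(\sigma)$, the vertices of $R(\sigma)$ occupy all slots available to them. The alternating-path argument below is of the kind used for matching reconfiguration in~\cite{I11}.

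\begin{claim}\label{c:rigid}
Let $\varphi,\psi\in\Col(\sigma)$ and $R=R(\sigma)$.
\begin{enumerate}[(i),nosep]
\item The map equal to $\psi$ on $R$ and to $\varphi$ elsewhere is in $\Col(\sigma)$.
\item If $c$ is pinned, then $\varphi^{-1}(c)\cap R=A_c\cap R$.
\item If $\sigma'$ is adjacent to $\sigma$ and has the larger container, then $R(\sigma')\subseteq R$.
\item $\varphi$ and $\psi$ are connected within $\Col(\sigma)$ if and only if they agree on $R$.
\end{enumerate}
\end{claim}
\begin{proof2}
Parts (i) and (ii), and the forward direction of (iv), hold because $R$ occupies all its slots. For (iii), distinct vertices of a stable set lie in distinct cliques. So every set has at least as many available slots in $\sigma'$ as in $\sigma$.

Now let $\varphi\ne\psi$ agree on $R$. Call the slot of a vertex under $\psi$ its target. If the target of some misplaced vertex is free, move the vertex there. Otherwise there is a cycle of misplaced vertices, each aiming at the slot of the next. This cycle avoids $R$. So some alternating path leads from it to a free slot, as otherwise the vertices reachable from it would form a tight set. Take a shortest such path, starting at $u$, say. Shift the vertices along the path, which frees the slot of $u$. Move the other vertices of the cycle to their targets, then move $u$ to its target, and shift the rest of the path back. In both cases fewer vertices are misplaced.
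\end{proof2}

Let $W=\sigma_0\cdots\sigma_t$ be feasible. For each colour $c$ pinned somewhere in $W$, let $t_c$ be the last time at which it is pinned. Let $S_c$ be its container at that time, and put
\[
F_c=\bigcap_{i\ge t_c}R(\sigma_i).
\]

\begin{claim}\label{c:box}
$\End(W)$ is the set of $\varphi\in\Col(\sigma_t)$ such that $\varphi^{-1}(c)\cap F_c=S_c\cap F_c$ for all these colours $c$.
\end{claim}
\begin{proof2}
For $t=0$ this is \ref{c:rigid}(ii). Suppose it holds for $W$, and let $W\sigma'$ be feasible. Write $A_c$ and $A'_c$ for the containers of $\sigma_t$ and $\sigma'$, and put $R'=R(\sigma')$. A colour pinned in $\sigma'$ gets the new pair $(A'_c,R')$. For any other colour, $F_c$ is replaced by $F_c\cap R'$. By \ref{c:rigid}(iv), $\End(W\sigma')$ consists of the members of $\Col(\sigma')$ that agree on $R'$ with a member of $\End(W)\cap\Col(\sigma')$. These satisfy the new conditions, by induction and \ref{c:rigid}(ii).

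Conversely, let $\psi\in\Col(\sigma')$ satisfy the new conditions. Choose $\varphi_0\in\End(W)\cap\Col(\sigma')$, and let $\varphi$ equal $\psi$ on $R'$ and $\varphi_0$ elsewhere. Then $\varphi\in\Col(\sigma')$ by \ref{c:rigid}(i). It remains to show that $\varphi\in\End(W)$, which we check colour by colour.

If $c$ is pinned in $\sigma'$, then $\varphi^{-1}(c)=\varphi_0^{-1}(c)$ by \ref{c:rigid}(ii), and we are done. Otherwise the old condition for $c$, if there is one, holds on $F_c\cap R'$ because of $\psi$ and on $F_c\setminus R'$ because of $\varphi_0$. We also need $\varphi^{-1}(c)\subseteq A_c$, which is clear if $A_c=A'_c$. If not, then $A_c$ is a stable subset of $A'_c$. So $S_c=A_c$ and $F_c=R(\sigma_t)\supseteq R'$, and the new condition gives $\psi^{-1}(c)\cap R'\subseteq A_c$. Outside $R'$ we use $\varphi_0\in\Col(\sigma_t)$.
\end{proof2}

In a walk from $\sigma_\alpha$, every colour is pinned at time $0$. The \emph{type} of such a walk consists of its last frame, the containers $S_c$, and the order of the times $t_c$ for the colours not pinned in the last frame. These times are distinct, since a step changes only one container. There are polynomially many types. There may be exponentially many tuples $(F_c)$, but the next claim shows that one tuple per type is enough.

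\begin{claim}\label{c:merge}
Let $W,W'$ be feasible walks from $\sigma_\alpha$ of the same type, with sets $F_c$ and $F'_c$. Then some feasible walk from $\sigma_\alpha$ of this type has the sets $F_c\cap F'_c$.
\end{claim}
\begin{proof2}
If $c$ is pinned in the common last frame, then $F_c=F'_c$. List the other colours as $c_1,\ldots,c_m$, most recently pinned first. In both walks the sets decrease along this list. Suppose that $F_{c_i}=F'_{c_i}$ for all $i<j$.

Let $U$ be the part of $W'$ strictly after the last time at which $c_j$ is pinned. The colours pinned somewhere in $U$ are $c_1,\ldots,c_{j-1}$ and those pinned in the last frame. For these, $U$ has the same pairs $(S_c,F_c)$ as $W'$, and hence as $W$. So $\End(W)\subseteq\End(U)$ by \ref{c:box}. A run along $W$ can therefore be continued by a run along $U$ traversed backwards and then forwards. Thus the walk formed by $W$, the reverse of $U$, and $U$ is feasible. It has the same type as $W$.

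The step of $W'$ that enters $U$ enlarges a container. So by \ref{c:rigid}(iii), the intersection of $R(\sigma)$ over the frames of $U$ is $F'_{c_j}$. In the new walk, $F_{c_i}$ is therefore replaced by $F_{c_i}\cap F'_{c_j}$ for $i\ge j$, and the other sets are unchanged. Extend $W'$ in the same way, using the original $W$. No intersection $F_c\cap F'_c$ changes, and the two walks now have the same set for $c_j$. Repeat this for $j=1,\ldots,m$.
\end{proof2}

The algorithm stores at most one tuple $(F_c)$ for each type, beginning with that of the walk $\sigma_\alpha$. It repeatedly takes a stored entry and a frame adjacent to its last frame. The conditions in \ref{c:box} only restrict the colours allowed on individual vertices, so feasibility of the extension is a matching problem. If the extension is feasible, the algorithm computes its type and tuple from the entry. It stores the tuple, or intersects it with the one already stored for that type. Each entry changes at most $kn$ times, so the table stabilises in polynomial time.

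By \ref{c:merge}, every entry belongs to a feasible walk. Conversely, every feasible walk from $\sigma_\alpha$ has a final entry of its type whose sets are contained in its own. This follows by induction on the length, since smaller sets weaken the conditions in \ref{c:box} and remain smaller after an extension. By \ref{c:runs}, we have $\alpha\sim\beta$ exactly when $\beta$ lies in the set described by some entry.
\end{proof}

\section{Proofs of hardness and of the main theorem}\label{sec:proofs}

The problem $k$-\Rec{} lies in PSPACE~\cite{BC09}, so we only prove hardness. We begin with $P_4+P_2$, where a variant of Rz\k{a}\.zewski's reduction for $6$-colouring~\cite{R26} suffices.

\begin{theorem}\label{thm:P4P2}
For $k\ge8$, the problem $k$-\Rec{} is PSPACE-complete on $(P_4+P_2)$-free graphs.
\end{theorem}
\begin{proof}
Take an instance of $4$-\Rec{} on a bipartite graph $G_0$ with sides $X$ and $Y$. Name eight of the $k$ colours $1,\ldots,4,1',\ldots,4'$. Give $X$ the list $\{1,\ldots,4\}$ and $Y$ the list $\{1',\ldots,4'\}$. For $c\in[4]$, add a set $Z_c=\{z_{c,e}:e\in E(G_0)\}$ with list $\{c,c'\}$. For each of the $k$ colours, add a \emph{palette vertex} whose list is that colour alone. To form $G$, join all pairs with disjoint lists, and join $z_{c,e}$ to both ends of $e$.

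Start from a colouring that respects the lists. The palette is a clique using all colours, so it never changes and the lists remain respected. Ignoring primes, such a colouring induces a colouring of $G_0$, since each $z_{c,e}$ needs a colour. Every colouring of $G_0$ arises in this way, and its extensions are connected, since the vertices $z_{c,e}$ can be recoloured independently. Before giving colour $c$ to $x\in X$, we can give colour $c'$ to all $z_{c,e}$ with $x\in e$, and symmetrically for $Y$. So the two instances are equivalent.

Consider the vertices anticomplete to an edge $ab$. Their lists meet the lists of both $a$ and $b$. If $ab$ joins $X$ to $Y$, they lie in the complete multipartite graph $\bigcup Z_c$. If $ab$ joins two of the sets $Z_c$, they lie in the complete bipartite graph $X\cup Y$. In all other cases, apart from at most one isolated palette vertex, they lie in some $X\cup Z_c$ or $Y\cup Z_c$, which is a forest of stars. So they contain no induced $P_4$.
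\end{proof}

For $2P_3$ and $P_5+P_1$, colouring is polynomial and a different source of hardness is needed. We simulate a machine with two stacks. In the second case each bit is stored in a copy of the following graph, which keeps its bit even when it is offered an extra colour.

\begin{lemma}\label{lem:cell}
There are a $2P_2$-free graph $B$, vertices $b_0,b_1$ of $B$, and a function $\val$ from the colourings of $B$ with at most $93$ colours to $\{0,1\}$ with the following properties.
\begin{enumerate}[(i),nosep]
\item Two such colourings have the same value if one is a renaming of the other or if they differ on one vertex.
\item For $\tau\in\{0,1\}$, the graph $B-b_\tau$ is $91$-colourable, and every colouring of $B$ that uses at most $91$ colours on $B-b_\tau$ has value $\tau$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take Boolean variables $x_1,\ldots,x_7$, and two more variables $x_{ij},x'_{ij}$ for each ordered pair $i\ne j$. This makes $91$ variables. For each such pair, take the three clauses $x_i\to x_{ij}$, $x_{ij}\to x'_{ij}$ and $x'_{ij}\to x_j$. Let $b_\tau$ be the unit clause $x_1=1-\tau$.

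The vertices of $B$ are the clauses and one vertex $p_x$ for each variable $x$. The list of a clause is its set of variables, and the list of $p_x$ is $\{x\}$. Two vertices are adjacent if their lists are disjoint or they contain opposite literals. With singleton parts this is a layout. The vertices whose list contains $x$ induce a complete bipartite graph plus an isolated vertex. So $B$ is $2P_2$-free by Lemma~\ref{lem:layout}.

Consider a colouring with at most $93$ colours. The vertices $p_x$ have distinct colours, and the clauses in the class of $p_x$ all contain the same literal of $x$. Say that an assignment \emph{suits} the colouring if it makes all these literals true. The suitable assignments form a nonempty subcube. A clause that is false under one of them lies in one of the at most two classes containing no $p_x$.

If three of $x_1,\ldots,x_7$ were true and three were false, there would be three false clauses on disjoint sets of variables. These form a triangle, which is impossible. So at least five of $x_1,\ldots,x_7$ have the same value. Changing at most two variables cannot lead from five ones to five zeros. Hence this value is constant on the subcube, and we take it as $\val$. Recolouring one vertex affects the classes of at most two vertices $p_x$, which proves (i).

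The constant assignment $\tau$ satisfies every clause except $b_\tau$. Giving each satisfied clause the colour of $p_x$, for a variable $x$ that satisfies it, is a $91$-colouring of $B-b_\tau$. Conversely, if $B-b_\tau$ has only $91$ colours, a suitable assignment satisfies all its clauses. Then $x_1=\dots=x_7=\tau$.
\end{proof}

\begin{theorem}\label{thm:stack}
For all sufficiently large $k$, the problem $k$-\Rec{} is PSPACE-complete on $2P_3$-free graphs, and on graphs that are both $P_6$-free and $(P_5+P_1)$-free.
\end{theorem}
\begin{proof}
We first describe the machine, then two ways of storing its stacks, and then a graph that drives either of them.

\medskip\noindent\emph{The machine.}
Fix a deterministic polynomial-space Turing machine and an input. Keep the tape on two binary stacks of height at most $N$, and keep the input and both heights in the control state. In polynomial time we obtain a deterministic machine with polynomially many states. Each step either pushes a prescribed bit on a prescribed stack, or pops a prescribed stack and branches on the bit. The machine starts in a state $p_0$ with empty stacks, and accepts by halting in a state $p_1$ with empty stacks.

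Regard the steps as undirected edges between configurations. Every configuration has at most one successor and the accepting one has none. So the machine accepts if and only if the initial and accepting configurations are connected, as observed by Lewis and Papadimitriou~\cite{LP82}.

Each push, and each outcome of a pop, is a \emph{link} between two states $p$ and $p'$. One stack has height $h$ in $p$ and height $h+1$ in $p'$, with a specified top bit $\tau$. Give each stack four \emph{coordinates} $u,d,r_0,r_1$. At a state of the machine, all four equal the height of that stack. Replace each link by a path $p=q_0,q_1,q_2,q_3,q_4=p'$ along which the coordinates of its stack are raised from $h$ to $h+1$ in the order
\[
r_{1-\tau},\quad u,\quad d,\quad r_\tau .
\]
This gives a graph $\Gamma$. Each node $q$ has a label $\lambda(q)\in\{0,\ldots,N\}^8$, and adjacent labels differ by a unit vector.

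\medskip\noindent\emph{The memory.}
Each stack is a disjoint union of \emph{cells} numbered $1,\ldots,N+1$, and has its own set of \emph{memory colours}. Each memory colour is forbidden on a set of vertices that depends on one coordinate of the stack. A colouring of the cells is \emph{valid} at a node if it obeys these rules. Cell $j$ is \emph{locked} if $j\le u$.

In the \emph{first memory}, cell $j$ is an edge $a_ja'_j$ and the colours are $0,1,*$.
\begin{itemize}[nosep]
\item Colour $*$ is forbidden on the locked cells.
\item Colour $\tau\in\{0,1\}$ is forbidden on the vertices $a_j$ with $j>r_{1-\tau}$.
\end{itemize}
The \emph{value} of a locked cell is the colour of $a_j$.

In the \emph{second memory}, each cell is a copy of $B$ from Lemma~\ref{lem:cell}.
\begin{itemize}[nosep]
\item There are $91$ \emph{base} colours, which are never forbidden.
\item There are $92$ \emph{spare} colours, which are forbidden on the locked cells.
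\item A colour $\delta$ is forbidden on the cells $j>d$.
\item For $\tau\in\{0,1\}$, a \emph{special} colour $c_\tau$ is forbidden everywhere except on $b_\tau$ in cell $r_\tau+1$.
\end{itemize}
At every node, at most one of $r_0,r_1$ is smaller than $u$. So a locked cell has at most $93$ colours available, and its \emph{value} is given by $\val$.

A \emph{position} is a node of $\Gamma$ with a colouring of the cells that is valid there. A move either recolours one vertex, or follows an edge of $\Gamma$ with a colouring valid at both ends. Call a cell \emph{blank} if it is coloured $(a_j,a'_j)=(*,0)$ in the first memory, or has a fixed colouring by spare colours in the second.

\begin{claim}\label{c:machine}
For either memory, the machine accepts if and only if the positions at $p_0$ and $p_1$ with all cells blank are connected.
\end{claim}
\begin{proof2}
No move changes the value of a cell that stays locked. In the first memory such a cell cannot be recoloured, and in the second we use Lemma~\ref{lem:cell}(i). At node $q_2$ of a link, cell $h+1$ is locked and has value $\tau$. In the first memory this is because $1-\tau$ is forbidden on $a_{h+1}$. In the second, only the base colours are available on $B-b_\tau$, and Lemma~\ref{lem:cell}(ii) applies.

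At a state of the machine, read the values of the locked cells as the contents of the stacks. Between consecutive visits to states, a sequence of moves stays in one link. The cells locked at $q_0$ are locked throughout the link, and cell $h+1$ is locked at $q_2,q_3,q_4$. So crossing the link in either direction follows an edge between configurations. Returning to the same end changes nothing: if the walk starts and ends at $q_4$ and visits $q_2$, then cell $h+1$ has value $\tau$ at both times. This proves sufficiency.

For necessity, represent a configuration by keeping the unlocked cells blank and storing each bit $\tau$ in a standard way. In the first memory use $(\tau,1-\tau)$. In the second use a fixed base colouring of $B-b_\tau$, with $b_\tau$ coloured $\delta$. Along a link, all cells other than cell $h+1$ remain valid. In the first memory, at $q_1$, give $a'_{h+1}$ colour $1-\tau$ and then $a_{h+1}$ colour $\tau$. In the second, at $q_1$, give $B-b_\tau$ its base colouring and give $b_\tau$ colour $c_\tau$; at $q_3$, recolour $b_\tau$ with $\delta$. This performs a push, and its reverse performs a pop.
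\end{proof2}

\noindent\emph{A grid model of $\Gamma$.}
Number the nodes and the edges of $\Gamma$ by integers in $[\nu]$, where $\nu\ge N$, and let $I=\{0,\ldots,2\nu\}$. Let $\mathcal S\subseteq I^{11}$ consist of the following points:
\begin{itemize}[nosep]
\item $(\lambda(q),2q,y,0)$ for each node $q$ and all $y\in I$;
\item $(\lambda(q),2q,2e,1)$ and $(\lambda(q),x,2e,2)$ for each edge $e$, each end $q$ of $e$, and all $x\in I$.
\end{itemize}
Say that these points \emph{belong to} $q$, and call two points neighbours if they differ by a unit vector. The points belonging to one node form a connected set. Two distinct nodes have neighbouring points if and only if they are adjacent in $\Gamma$.

\medskip\noindent\emph{The graph $G$.}
We use integer variables, each of which is also a colour. A \emph{literal} has the form $y\le\theta$ or $y\ge\theta$, and a \emph{clause} is a disjunction of literals on distinct variables. Each clause will be a vertex whose list contains its variables. Colouring it with $y$ will mean relying on its literal on $y$. Chain graphs were used in a similar way to encode choices in~\cite{R26}.

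There are main variables $t=(t_1,\ldots,t_{11})$. Certain parts $Z$ \emph{read} certain main variables. Whenever $Z$ reads $t_i$, we introduce four new variables, intended to satisfy
\[
y_1\le y_2\le t_i\le y_3\le y_4 .
\]
In a clause of $Z$, we write ``$t_i\ne h$'' for the two literals $y_1\ge h+1$ and $y_4\le h-1$. The parts of $G$ are as follows.
\begin{itemize}
\item For each inequality $y\le y'$ displayed above, an \emph{order part} consists of the clauses $(y\le\theta-1)\vee(y'\ge\theta)$ for $-1\le\theta\le2\nu+2$.
\item One part reads all main variables. For each $x\in\{-1,\ldots,2\nu+1\}^{11}\setminus\mathcal S$ it contains the clause $\bigvee_i$``$t_i\ne x_i$''.
\item Each memory colour $m$ has a \emph{guard part}, which reads the coordinate $t_i$ that governs $m$ (any coordinate, for a base colour). For $0\le h\le N$ it contains a \emph{guard} $g_h$, which is the clause ``$t_i\ne h$'' with $m$ added to its list. Each special colour has two such parts, each with its own new variables.
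\item The cells of each stack form one part, whose list is the set of memory colours of that stack.
\item Each colour that is not special has a \emph{palette vertex}, whose list is that colour alone.
\end{itemize}
The number of colours so far is an absolute constant. We reach any larger $k$ by adding colours that have only a palette vertex.

The edges of $G$ are those of the cells, together with the following. Vertices with disjoint lists are adjacent. Two clauses with contradictory literals on a common variable are adjacent. The guard $g_h$ of $m$ is adjacent to the vertices of its stack on which $m$ is forbidden when $t_i=h$. The graph $G$ has polynomial size, and all parts except the two stacks are stable.

This is a layout. In the incidence graph, each reading of $t_i$ by $Z$ gives two paths of length $5$ from $Z$ to $t_i$. Deleting all these paths leaves a forest. A cycle that uses one of them passes through a main variable, and so uses two.

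For $x\in\mathcal S$, let $\mathbf a_x$ be the assignment that sets $t_i$ and all its auxiliary variables to $x_i$. Choose a point $x$ belonging to $p_0$. Define $\alpha$ by making all cells blank and colouring each clause with the variable of a literal true under $\mathbf a_x$, if there is one. The remaining clauses are guards, and they get their memory colours. Palette vertices get their own colours. Define $\beta$ in the same way from $p_1$. The next proof shows in particular that these colourings are proper.

\begin{claim}\label{c:lift}
If the two positions in \ref{c:machine} are connected, then $\alpha\sim\beta$.
\end{claim}
\begin{proof2}
Fix a colouring $\mu$ of the cells and an assignment. An \emph{option} for a clause is the variable of a true literal or, for a guard, its memory colour if $\mu$ gives that colour to none of its neighbours. Options never conflict. So if every clause has an option, all choices of options give proper colourings, and these are connected. Suppose two assignments differ in one variable, and every clause has an option under each. Then every clause has an option common to both, because it has at most one literal on that variable.

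If $x$ belongs to a node where $\mu$ is valid, every clause has an option under $\mathbf a_x$. We may use memory colours only on the guards $g_{x_i}$, and then any valid recolouring of a cell vertex is possible in $G$.

Now let $x'\in\mathcal S$ be obtained from $x$ by raising coordinate $i$ by one, with $\mu$ valid at the nodes of both points. Raise, one at a time, the variables $y_4$ attached to $t_i$, then the variables $y_3$, then $t_i$, then the variables $y_2$, and then the variables $y_1$. The order clauses stay true, and so does ``$t_i\ne h$'' for $h\notin\{x_i,x_i+1\}$. So every clause has an option at every stage. Thus every move between positions can be carried out in $G$.
\end{proof2}

\begin{claim}\label{c:project}
Every colouring connected to $\alpha$ respects the lists. If $\alpha\sim\beta$, then the two positions in \ref{c:machine} are connected.
\end{claim}
\begin{proof2}
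Let $\varphi$ respect the lists. An assignment is \emph{compatible} with $\varphi$ if it satisfies the literal on $y$ of every clause coloured $y$, for every variable $y$. These literals are pairwise consistent, so the compatible assignments form a nonempty product of intervals. Two adjacent colourings that respect the lists have a common compatible assignment, since for each colour one of its two classes contains the other.

So a walk from $\alpha$ that respects the lists can be accompanied by compatible assignments, starting with the one used to define $\alpha$. Each step either recolours one vertex or changes one variable by $1$. The order clauses hold throughout, so a true literal of ``$t_i\ne h$'' implies $t_i\ne h$. Hence $t$ never enters $\{-1,\ldots,2\nu+1\}^{11}\setminus\mathcal S$, and it stays in $\mathcal S$. For the same reason, in every guard part the guard $g_{t_i}$ has its memory colour. The colouring of the cells is therefore valid at the node to which $t$ belongs, and we obtain a walk of positions. If the walk ends at $\beta$, we can finish with the assignment used to define $\beta$.

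It remains to show that the next step of such a walk cannot violate the lists. Let $c$ be a colour outside the list of $v$. If $c$ is not special, it appears on its palette vertex, which is adjacent to $v$. If $c$ is special, it appears in both of its guard parts. The list of $v$ meets the list of at most one of them, so $v$ is complete to the other.
\end{proof2}

By \ref{c:machine}--\ref{c:project}, both memories give correct reductions. We now check the forbidden subgraphs.

\begin{claim}\label{c:2P2}
If two outer edges form an induced $2P_2$, then each joins a guard of one special colour $c$ to a vertex of the stack of $c$.
\end{claim}
\begin{proof2}
By Lemma~\ref{lem:layout}, the four ends share a colour $c$. If $c$ is a variable, the outer edges among vertices with $c$ in their list join literals $c\le\theta$ to literals $c\ge\theta'$ with $\theta<\theta'$. If $c$ is a memory colour, they join its guards to its stack. Unless $c$ is special, the neighbourhoods on one side of this bipartite graph are nested, which excludes a $2P_2$.
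\end{proof2}

\begin{claim}
With the first memory, $G$ is $2P_3$-free.
\end{claim}
\begin{proof2}
Every part is $P_3$-free, so every induced $P_3$ contains an outer edge. There are no special colours, so \ref{c:2P2} applies.
\end{proof2}

\begin{claim}
With the second memory, $G$ is $(P_5+P_1)$-free and $P_6$-free.
\end{claim}
\begin{proof2}
Call a guard of a special colour a \emph{selector}. It has exactly one nonneighbour in its stack. Every other vertex outside a cell is complete or anticomplete to that cell.

Let $v_1\cdots v_5$ be an induced path, and suppose that $v_1v_2$ lies in a cell $C$. Each of $v_4,v_5$ is then a vertex of the same stack, or a guard or palette vertex of one of its nonspecial colours. So each lies in $C$ or is anticomplete to $C$. As $v_4v_5$ is an edge and $B$ is $2P_2$-free, both are anticomplete to $C$. Then $v_3\notin C$, and $v_3$ is mixed on $C$. So $v_3$ is a selector whose nonneighbour in the stack lies in $C$. Such a selector is adjacent to $v_5$, a contradiction.

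Thus $v_1v_2$ is outer, and by symmetry so is $v_4v_5$. By \ref{c:2P2}, we have $\{v_1,v_2\}=\{g,b\}$ and $\{v_4,v_5\}=\{g',b'\}$, where $g,g'$ are selectors of one colour $c$ and $b,b'$ lie in its stack.

A vertex anticomplete to an edge between a selector of $c$ and its stack has a list meeting the lists of both ends. So it is a selector of $c$, or it is the unique nonneighbour in the stack of the given selector. Every selector of $c$ is adjacent to $b$ or $b'$, and the nonneighbour of $g$ is $b'$. Hence no further vertex is anticomplete to the path, and $G$ is $(P_5+P_1)$-free.

Suppose that $v_1\cdots v_6$ is an induced path. Then $v_6$ is anticomplete to $gb$, so it is a selector of $c$. These selectors are pairwise nonadjacent, so $v_5=b'$ and $v_4=g'$. Now $v_3$ is anticomplete to $v_5v_6$ and adjacent to $g'$. So $v_3$ is the nonneighbour of $v_6$ in the stack. But that nonneighbour is $b$, a contradiction.
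\end{proof2}

This completes the proof of Theorem~\ref{thm:stack}.
\end{proof}

We can now assemble the classification.

\begin{theorem}\label{thm:main}
There is a constant $k_0$ such that the following holds for every graph $H$. If $H$ is an induced subgraph of $P_5$, $P_4+sP_1$ or $P_3+sP_2$ for some $s$, then $k$-\Rec{} is polynomial on $H$-free graphs for every $k$. Otherwise it is PSPACE-complete on $H$-free graphs for every $k\ge k_0$.
\end{theorem}
\begin{proof}
The first statement follows from Theorems~\ref{thm:P5}, \ref{thm:P4} and~\ref{thm:P3}. Let $H$ be any other graph.

Hardness for chordal graphs passes from $k$ to $k+1$. Add a disjoint $K_k$ coloured with $[k]$, and then a universal vertex with colour $k+1$. The graph stays chordal, and no new vertex can be recoloured. So the three classes in Theorem~\ref{thm:known} are all hard for large $k$. If $H$ contains a triangle, then bipartite graphs are $H$-free. If $H$ contains a longer induced cycle, then chordal graphs are $H$-free. If $H$ is a forest with a vertex of degree at least $3$, then line graphs are $H$-free.

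So assume that every component of $H$ is a path, and let the longest have $\ell$ vertices. If $\ell\ge6$, then $H$ contains $P_6$. If $\ell=5$, there is another component, and $H$ contains $P_5+P_1$. If $\ell=4$, another component has an edge, and $H$ contains $P_4+P_2$. If $\ell\le3$, two components have three vertices, and $H$ contains $2P_3$. Theorems~\ref{thm:P4P2} and~\ref{thm:stack} cover these cases. Only finitely many hard classes were used, so $k_0$ does not depend on $H$.
\end{proof}

\end{document}
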